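\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\wh}{\widehat}
\newcommand{\Om}{\Omega}
\newcommand{\ii}{\mathbf i}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}
\begin{center}
{\LARGE\bfseries An $m^{5/2}\sqrt{\log m}$ Bohnenblust--Hille Bound\\[4pt]
on the Boolean Cube by a Maximum Principle\par}
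\vspace{8pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $q_m=2m/(m+1)$. We give a short proof that
\[
 \Bigl(\sum_{A\subseteq[n]}|\wh f(A)|^{q_m}\Bigr)^{1/q_m}
 \le 140\,m^{5/2}\sqrt{1+\log m}\,\norm f_\infty
\]
whenever $f:\{-1,1\}^n\to\C$ has degree at most $m$. This contains the
$m^{2.943}$ theorem of Slote, Tseng and Volberg, and lowers the logarithmic
factor in a later bound of Barbosa, N\'u\~nez-Alarc\'on, Pellegrino and Raposo.
The coordinates are never partitioned. We extend the weighted square function
of the Fourier levels to a function on $[-1,1]^n$ and apply the second
derivative test at its maximum. The resulting sum telescopes down to the second
level, which is estimated directly.
\end{abstract}
{\small\tableofcontents}

\section*{Notation guide}
Norms $\norm g_p$ and expectations on $\Om_n=\{-1,1\}^n$ refer to the uniform
probability measure. Logarithms are natural.
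\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Symbol}&\textbf{Meaning and role}&\textbf{Location}\\
\midrule
$q_r$, $A_r(f)$ & $2r/(r+1)$, and the $\ell^{q_r}$ norm of the coefficients on level $r$ & \eqref{eq:Ar}\\
$s_j$, $s_\ii$ & $1-z_j^2$, and the product of these numbers along a tuple $\ii$ & \S\,\ref{sec:statement}\\
$N_r(z)$ & Squared weighted $\ell^{q_r}$ norm of the $r$th derivatives at $z$ & \eqref{eq:Nr}\\
$L$ & The operator $\frac12\sum_js_j\partial_j^2$ & \eqref{eq:L}\\
$N_{r,\delta}$ & Smooth approximation of $N_r$ & \eqref{eq:smooth}\\
$\lambda_r$ & Weight of level $r$ & \eqref{eq:weight}\\
\bottomrule
\end{tabular}
\end{center}

\section{Introduction}

In 1931, while solving a problem of Bohr on Dirichlet series, Bohnenblust and
Hille \cite{BH} bounded the $\ell^{2m/(m+1)}$ norm of the coefficients of an
analytic polynomial of degree $m$ by its supremum on the polydisc, with a
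constant that does not depend on the number of variables. The constant was
shown to be at most exponential in $m$ in \cite{DFOOS}, and subexponential in
\cite{BPS}. Defant, Masty\l o and P\'erez \cite{DMP} obtained a subexponential
constant on the Boolean cube, and Eskenazis and Ivanisvili \cite{EI} applied
their inequality to the learning of low-degree functions.

Polynomial bounds date from 2026. Pellegrino and Teixeira \cite{PT} proved one
on the polydisc by estimating all homogeneous levels together in a weighted
square function. On the cube, their method gave the bound $Cm^{27}$ of
Ivanisvili \cite{I} and the bound $C_\varepsilon m^{\beta_0+\varepsilon}$ of
Slote, Tseng and Volberg \cite[Theorem 2.1]{STV}, where
$\beta_0=\frac32+\frac1{\log2}=2.9426\ldots$. Barbosa, N\'u\~nez-Alarc\'on,
Pellegrino and Raposo \cite[Theorem A]{BNPR} then reached
$Cm^{5/2}(1+\log m)^3$.

These three proofs on the cube follow one scheme. The coordinates are
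distributed at random among blocks (two in \cite{I,STV}, about $\log m$ in
\cite{BNPR}), each level is cut into multidegrees, and the losses incurred are
compared with a gain from the weights in order to obtain a contraction. The
comparison becomes delicate when the exponent is small. In \cite{STV} it
involves two degree ranges, two splitting windows, a parity condition and a
weight with three factors.

The proof below replaces that scheme by one differential inequality, which
links level $r$ to level $r+1$ and holds in the same form for all $r\ge2$.

Several ingredients come from earlier work. The weighted sum over all levels is
the idea of \cite{PT}. The estimate of the second level adapts
\cite[Lemmas 3.2, 3.3 and Proposition 4.3]{STV} from the origin to an arbitrary
point of $[-1,1]^n$. Lemma~\ref{lem:blei} is the form of Blei's inequality
\cite{Blei} used for the multilinear constants in \cite{BPS}. The H\"older step
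in Proposition~\ref{prop:diff} is the usual computation behind the $2$-uniform
convexity of $L^q$; see \cite{BCL}. Applying the maximum principle to a
combination of derivatives is Bernstein's technique from elliptic equations.
Our operator is the Wright--Fisher generator, and Eldan and Gross \cite{EG}
studied derivatives of Boolean functions along a different martingale in
$[-1,1]^n$. What is new, as far as we know, is the choice of the functions
$N_r$, the differential inequality they satisfy, and its use in place of random
splitting.

\section{Statement and proof design}\label{sec:statement}

We identify $f:\Om_n\to\C$ with the polynomial
\[
 f(z)=\sum_{A\subseteq[n]}\wh f(A)\prod_{j\in A}z_j,\qquad z\in\R^n.
\]
It is affine in each variable, so $|f|\le\norm f_\infty$ on all of $[-1,1]^n$.
For $r\ge1$ let
\begin{equation}\label{eq:Ar}
 q_r=\frac{2r}{r+1},\qquad
 A_r(f)=\Bigl(\sum_{|A|=r}|\wh f(A)|^{q_r}\Bigr)^{1/q_r}.
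\end{equation}

\begin{theorem}[Boolean Bohnenblust--Hille bound]\label{thm:main}
Let $m,n\ge1$ and let $f:\Om_n\to\C$ have degree at most $m$. Then
\[
 \Bigl(\sum_{A\subseteq[n]}|\wh f(A)|^{q_m}\Bigr)^{1/q_m}
 \le140\,m^{5/2}\sqrt{1+\log m}\,\norm f_\infty .
\]
In particular, the left side is at most
$200\,m^{\beta_0+\varepsilon}\norm f_\infty$ for every $\varepsilon\ge0$.
\end{theorem}

\emph{From here to the end of Section~\ref{sec:closure}, $f$ is a fixed
real-valued function of degree at most $m$ with $\norm f_\infty\le1$.}
For $z\in[-1,1]^n$ and $\ii=(i_1,\dots,i_r)\in[n]^r$ write
\[
 s_j=1-z_j^2,\qquad s_\ii=s_{i_1}\cdots s_{i_r},\qquad
 \partial_\ii=\partial_{i_1}\cdots\partial_{i_r},
\]
and define
\begin{equation}\label{eq:Nr}
 N_r(z)=\Bigl(\sum_{\ii\in[n]^r}s_\ii\,|\partial_\ii f(z)|^{q_r}\Bigr)^{2/q_r}.
\end{equation}
If $\ii$ has a repeated entry, then $\partial_\ii f=0$. Otherwise
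$\partial_\ii f(0)=\wh f(\{i_1,\dots,i_r\})$. Hence
\begin{equation}\label{eq:origin}
 N_r(0)=(r!)^{1+1/r}A_r(f)^2 .
\end{equation}
Finally, let
\begin{equation}\label{eq:L}
 L=\frac12\sum_{j=1}^n(1-z_j^2)\,\partial_j^2 .
\end{equation}

The argument has three steps.
\begin{enumerate}
\item $N_2\lesssim m^3$ on $[-1,1]^n$ (Sections~\ref{sec:first}
and~\ref{sec:mixed}).
\item Up to smoothing, $LN_r\ge\frac{r-1}{r+1}N_{r+1}-(r+1)N_r$
(Section~\ref{sec:diff}).
\item At a maximum point of $\Phi=\sum_{r\ge2}\lambda_rN_r$ we have
$L\Phi\le0$. For suitable weights $\lambda_r$, this bounds $\max\Phi$, and so
$\Phi(0)$, by a multiple of $\max N_2$ (Section~\ref{sec:closure}).
\end{enumerate}

\section{First-level estimates}\label{sec:first}

Besides the inequalities of H\"older and Minkowski, we quote two classical
facts. Both are used only in this section. Bernstein's inequality
\cite[Section 5.1]{BE} says that $\sup|T'|\le m\sup|T|$ for every real
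trigonometric polynomial $T$ of degree at most $m$. Bonami's inequality
(\cite{Bonami}; see \cite[Theorem 9.21]{OD}) says that if $g:\Om_n\to\R$ has
degree at most $k$, then
\begin{equation}\label{eq:bonami}
 \norm g_p\le(p-1)^{k/2}\norm g_2\qquad(2\le p<\infty).
\end{equation}

\begin{lemma}[Weighted gradient estimate]\label{lem:gradient}
For every $z\in[-1,1]^n$,
\[
 \sum_{i=1}^n\sqrt{1-z_i^2}\;|\partial_if(z)|\le m .
\]
In particular, $A_1(f)\le m$.
\end{lemma}
\begin{proof}
Write $z_i=\cos\theta_i$, choosing the sign of $\theta_i$ so that
$\sin\theta_i\cdot\partial_if(z)\le0$. The trigonometric polynomial
$T(t)=f(\cos(\theta_1+t),\dots,\cos(\theta_n+t))$ has degree at most $m$ and is
bounded by $1$. The sum in question equals $T'(0)$.
\end{proof}

\begin{lemma}[First level against the $L^1$ norm]\label{lem:levelone}
If $g:\Om_n\to\R$ has degree at most $m$, then
\[
 \Bigl(\sum_{j=1}^n\wh g(\{j\})^2\Bigr)^{1/2}\le3\sqrt{2m}\,\norm g_1 .
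\]
\end{lemma}
\begin{proof}
By H\"older and \eqref{eq:bonami},
$\norm g_2^3\le\norm g_1\norm g_4^2\le3^m\norm g_1\norm g_2^2$, so
$\norm g_2\le3^m\norm g_1$. Let $\ell(x)=\sum_j\wh g(\{j\})x_j$. H\"older's
inequality, followed by \eqref{eq:bonami} for $\ell$, gives
\[
 \norm\ell_2^2=\E\,g\ell
 \le\norm g_1^{1-1/m}\norm g_2^{1/m}\norm\ell_{2m}
 \le3\norm g_1\sqrt{2m}\,\norm\ell_2 .\qedhere
\]
\end{proof}

\section{Mixed norms and the second level}\label{sec:mixed}

In this section the point $z\in[-1,1]^n$ is fixed. For $\ii\in[n]^r$ put
\begin{equation}\label{eq:v}
 v_\ii=\Bigl(\sum_{j=1}^ns_j\,|\partial_j\partial_\ii f(z)|^2\Bigr)^{1/2}.
\end{equation}

\begin{lemma}[Blei's inequality for the derivatives]\label{lem:blei}
For every $r\ge1$,
\[
 N_{r+1}(z)\le\Bigl(\sum_{\ii\in[n]^r}s_\ii\,v_\ii^{q_r}\Bigr)^{2/q_r}.
\]
\end{lemma}
\begin{proof}
In this proof, norms refer to the measure on $[n]$ with masses $s_j$, and to
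its powers. Since
$\frac1{q_{r+1}}=\frac1{r+1}\bigl(\frac12+\frac r{q_r}\bigr)$, H\"older's
inequality gives, for nonnegative functions $h_1,\dots,h_{r+1}$ on $[n]$ and
any $l\in[r+1]$,
\begin{equation}\label{eq:holder}
 \bigl\lVert(h_1\cdots h_{r+1})^{1/(r+1)}\bigr\rVert_{q_{r+1}}
 \le\Bigl(\norm{h_l}_2\prod_{k\ne l}\norm{h_k}_{q_r}\Bigr)^{1/(r+1)}.
\end{equation}
Let $a(i_1,\dots,i_{r+1})=|\partial_{i_1}\cdots\partial_{i_{r+1}}f(z)|$. Denote
by $\norm a_{(k)}$ its iterated norm, taken first in $i_{r+1}$ and last in
$i_1$, with exponent $2$ in $i_k$ and exponent $q_r$ in the other variables.
Regard $a$ as the geometric mean of $r+1$ copies of itself, and apply
\eqref{eq:holder} in the variable $i_l$ for $l=r+1,r,\dots,1$. This yields
\[
 N_{r+1}(z)^{1/2}=\norm a_{q_{r+1}}\le\prod_{k=1}^{r+1}\norm a_{(k)}^{1/(r+1)}.
\]
As $q_r\le2$, Minkowski's inequality shows that $\norm a_{(k)}$ can only grow
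when its $L^2$ norm is moved to the innermost position. Since $a$ is symmetric,
the result is $\norm v_{q_r}$ for every $k$.
\end{proof}

\begin{proposition}[Second level]\label{prop:second}
For every $z\in[-1,1]^n$ we have $N_2(z)\le1152\,m^3$.
\end{proposition}
\begin{proof}
Put
\[
 b_{ij}=\sqrt{s_i}\,s_j\,|\partial_i\partial_jf(z)|,\qquad
 R_i=\Bigl(\sum_jb_{ij}^2\Bigr)^{1/2},\qquad R=\sum_iR_i .
\]
As in Littlewood's $4/3$ inequality \cite{Littlewood}, H\"older's inequality
(now with three equal exponents) gives
\[
 N_2(z)^{2/3}=\sum_{i,j}(b_{ij}b_{ji})^{2/3}
 =\sum_{i,j}\Bigl(\frac{b_{ij}^2}{R_i}\cdot\frac{b_{ji}^2}{R_j}\cdot R_iR_j\Bigr)^{1/3}
 \le(R\cdot R\cdot R^2)^{1/3}.
\]
Here pairs with $R_iR_j=0$ contribute nothing and are omitted. Thus
$N_2(z)\le R^2$.

To bound $R$, define $y=y(x)$ for $x\in\Om_n$ by $y_j=z_j+s_jx_j/4$. Then
\[
 1-y_j^2=s_j\Bigl(1-\frac{z_jx_j}2-\frac{s_j}{16}\Bigr)\ge\frac{s_j}4,
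\]
so $y\in[-1,1]^n$. The polynomial $x\mapsto(\partial_if)(y(x))$ is affine in
each variable and has degree at most $m$. Its first-level coefficients are
$\frac14s_j\,\partial_i\partial_jf(z)$. Lemma~\ref{lem:levelone} therefore
gives
\[
 R_i\le12\sqrt{2m}\;\E_x\sqrt{s_i}\,|\partial_if(y)|
 \le24\sqrt{2m}\;\E_x\sqrt{1-y_i^2}\,|\partial_if(y)| .
\]
Summing over $i$ and applying Lemma~\ref{lem:gradient} at $y$, we get
$R\le24\sqrt2\,m^{3/2}$.
\end{proof}

\section{A differential inequality between adjacent levels}\label{sec:diff}

The function $N_r$ need not be twice differentiable, so we smooth it. Let
$\sum'_\ii$ denote summation over the tuples in $[n]^r$ with distinct entries.
For $\delta>0$ put
\begin{equation}\label{eq:smooth}
 u_\ii=\bigl((\partial_\ii f)^2+\delta\bigr)^{1/2},\qquad
 N_{r,\delta}=\Bigl(\delta+\sideset{}{'}\sum_\ii s_\ii\,u_\ii^{q_r}\Bigr)^{2/q_r}.
\end{equation}
Then $N_{r,\delta}$ is smooth near $[-1,1]^n$. On $[-1,1]^n$ it decreases
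uniformly to $N_r$ as $\delta\downarrow0$.

\begin{proposition}[Adjacent levels]\label{prop:diff}
For $r\ge2$ and $\delta>0$,
\[
 LN_{r,\delta}\ge\frac{r-1}{r+1}\,N_{r+1}-(r+1)\,N_{r,\delta}
 \qquad\text{on }[-1,1]^n .
\]
\end{proposition}
\begin{proof}
Write $q=q_r\in(1,2)$ and, with $v_\ii$ as in \eqref{eq:v},
\[
 G=\delta+\sideset{}{'}\sum_\ii s_\ii\,u_\ii^q,\qquad
 H=\sideset{}{'}\sum_\ii s_\ii\,u_\ii^{q-2}v_\ii^2 .
\]
Fix a tuple $\ii$ with distinct entries. Since $Ls_j=-s_j$, we have
$Ls_\ii=-rs_\ii$. The function $\varphi(t)=(t^2+\delta)^{q/2}$ satisfies
\[
 \varphi''(t)=q\,(t^2+\delta)^{q/2-2}\bigl((q-1)t^2+\delta\bigr)
 \ge q(q-1)(t^2+\delta)^{q/2-1}.
\]
Because $\partial_\ii f$ is affine in each variable, it follows that
\[
 L(u_\ii^q)=\tfrac12\varphi''(\partial_\ii f)\,v_\ii^2
 \ge\tfrac12q(q-1)\,u_\ii^{q-2}v_\ii^2 .
\]
The factor $s_\ii$ depends only on the variables listed in $\ii$, and $u_\ii$
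only on the others. The product rule thus has no cross term, and summation over
$\ii$ gives
\[
 LG\ge\tfrac12q(q-1)H-rG .
\]
The map $t\mapsto t^{2/q}$ is convex and increasing, and $2r/q=r+1$. Hence
\begin{equation}\label{eq:chain}
 LN_{r,\delta}=L(G^{2/q})\ge\frac2q\,G^{2/q-1}LG
 \ge(q-1)\,G^{2/q-1}H-(r+1)N_{r,\delta}.
\end{equation}
Finally, $v_\ii=0$ when $\ii$ has a repeated entry, so Lemma~\ref{lem:blei} and
H\"older's inequality give
\[
 N_{r+1}^{q/2}\le\sideset{}{'}\sum_\ii s_\ii\,v_\ii^q
 =\sideset{}{'}\sum_\ii s_\ii\,(u_\ii^{q-2}v_\ii^2)^{q/2}(u_\ii^q)^{1-q/2}
 \le H^{q/2}G^{1-q/2}.
\]
That is, $G^{2/q-1}H\ge N_{r+1}$. Insert this in \eqref{eq:chain} and use
$q-1=\frac{r-1}{r+1}$.
\end{proof}

\section{Choice of the weight and closure}\label{sec:closure}

Fix $0<\eta\le1$ and set
\begin{equation}\label{eq:weight}
 \lambda_r=\frac1{(r+1)!\,(r-1)\,r^{1+\eta}}\qquad(r\ge2).
\end{equation}
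Since $\bigl(\frac r{r-1}\bigr)^\eta\ge1+\eta\log\frac r{r-1}\ge1+\frac\eta r$,
these weights satisfy
\begin{equation}\label{eq:ratio}
 \frac{r-2}r\,\lambda_{r-1}=(r+1)\Bigl(\frac r{r-1}\Bigr)^\eta\lambda_r
 \ge(r+1+\eta)\,\lambda_r\qquad(r\ge3).
\end{equation}

\begin{theorem}[Weighted estimate]\label{thm:weighted}
If $f:\Om_n\to[-1,1]$ has degree at most $m$ and $0<\eta\le1$, then
\[
 \Bigl(\sum_{r=1}^m\frac{A_r(f)^2}{r^{2+\eta}}\Bigr)^{1/2}
 \le\frac{33\,m^{3/2}}{\sqrt\eta}.
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:gradient} covers $m=1$, so let $m\ge2$. Let $z_\delta$ be a
maximum point on $[-1,1]^n$ of
\[
 \Phi_\delta=\sum_{r=2}^m\lambda_rN_{r,\delta}.
\]
For each $j$, either the $j$th coordinate of $z_\delta$ is $\pm1$, and then
$s_j=0$, or it lies in $(-1,1)$, and then
$\partial_j^2\Phi_\delta(z_\delta)\le0$. Hence $L\Phi_\delta(z_\delta)\le0$. By
Proposition~\ref{prop:diff} and \eqref{eq:ratio}, at the point $z_\delta$,
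\[
 0\ge L\Phi_\delta\ge\sum_{r=3}^m(r+1+\eta)\lambda_rN_r
 -\sum_{r=2}^m(r+1)\lambda_rN_{r,\delta}.
\]
Adding $\eta\Phi_\delta$ to both sides and rearranging, we obtain at the same
point
\[
 \eta\,\Phi_\delta\le(3+\eta)\lambda_2N_2
 +\sum_{r=2}^m(r+1+\eta)\lambda_r\,(N_{r,\delta}-N_r).
\]
As $(3+\eta)\lambda_2\le\frac13$, Proposition~\ref{prop:second} bounds the
first term on the right by $384\,m^3$. The sum tends to zero with $\delta$, by
uniform convergence. Since $\Phi_\delta(0)\le\Phi_\delta(z_\delta)$, letting
$\delta\downarrow0$ gives
\[
 \sum_{r=2}^m\lambda_rN_r(0)\le\frac{384\,m^3}\eta .
\]
By \eqref{eq:origin} and $(r!)^{1/r}\ge r/\ee$,
\[
 \lambda_rN_r(0)=\frac{(r!)^{1/r}A_r(f)^2}{(r^2-1)\,r^{1+\eta}}
 \ge\frac{A_r(f)^2}{\ee\,r^{2+\eta}} .
\]
It remains to add $A_1(f)^2\le m^2$ and to note that $384\,\ee+1<33^2$.
\end{proof}

\section{Proof of the Bohnenblust--Hille estimate}

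\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be complex-valued with $\norm f_\infty\le1$. Take $\eta=1/(1+\log m)$,
so that $r^{2+\eta}\le\ee\,m^2$ for $r\le m$. Apply Theorem~\ref{thm:weighted}
to the real and imaginary parts of $f$. The triangle inequality and
$66\sqrt\ee<110$ give
\begin{equation}\label{eq:square}
 \Bigl(\sum_{r=1}^mA_r(f)^2\Bigr)^{1/2}\le110\,m^{5/2}\sqrt{1+\log m}.
\end{equation}
Since $q_r\le q_m$, the $\ell^{q_m}$ norm of level $r$ is at most $A_r(f)$.
Also $|\wh f(\varnothing)|\le1$ and $\frac1{q_m}-\frac12=\frac1{2m}$. Therefore
\[
 \Bigl(\sum_{A}|\wh f(A)|^{q_m}\Bigr)^{1/q_m}
 \le1+\Bigl(\sum_{r=1}^mA_r(f)^{q_m}\Bigr)^{1/q_m}
 \le1+m^{1/(2m)}\Bigl(\sum_{r=1}^mA_r(f)^2\Bigr)^{1/2}.
\]
The first assertion follows from \eqref{eq:square} and
$m^{1/(2m)}\le\ee^{1/(2\ee)}<\frac54$. For the second, $1+\log m\le2\sqrt m$
shows that the constant is at most $200\,m^{11/4}$, and $\frac{11}4<\beta_0$.
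\end{proof}

\section{A Fourier-flat Aaronson--Ambainis consequence}

The papers \cite{I,STV} deduce from their weighted estimates the case of the
Aaronson--Ambainis conjecture \cite{AA} in which each Fourier level is flat.
With \eqref{eq:square} as input, their argument replaces the fourteenth power
of the degree in \cite[Theorem 10.3]{STV} by $m^5(1+\log m)$. Recall that
$\Var(f)=\sum_{A\ne\varnothing}\wh f(A)^2$ and
$\Inf_j(f)=\sum_{A\ni j}\wh f(A)^2$.

\begin{corollary}[Levelwise flat spectra]
Let $f:\Om_n\to[-1,1]$ have degree at most $m$, where $1\le m\le n$. Suppose
there are $\Lambda\ge1$ and $\alpha_1,\dots,\alpha_m\ge0$ with
$\alpha_{|A|}\le|\wh f(A)|\le\Lambda\alpha_{|A|}$ for $1\le|A|\le m$. Then, for
every $j$,
\[
 \Inf_j(f)\ge\frac{\Var(f)^2}{110^2\,\Lambda^4\,m^5(1+\log m)} .
\]
\end{corollary}
\begin{proof}
Let $V_r=\sum_{|A|=r}\wh f(A)^2\le\Lambda^2\binom nr\alpha_r^2$. Using
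$\binom nr\ge(n/r)^r$, we have
\[
 \Inf_j(f)\ge\sum_{r=1}^m\frac rn\binom nr\alpha_r^2
 \ge\frac1{\Lambda^2n}\sum_{r=1}^mrV_r,\qquad
 A_r(f)^2\ge\binom nr^{1+1/r}\alpha_r^2\ge\frac{nV_r}{\Lambda^2r}.
\]
By Cauchy--Schwarz,
$\Var(f)^2\le(\sum_rrV_r)(\sum_rV_r/r)\le\Lambda^4\Inf_j(f)\sum_rA_r(f)^2$.
Now apply \eqref{eq:square}.
\end{proof}

\section{Comments on the mechanism and the exponent}

\begin{remark}[Why no splitting window appears]
At a point $z\in\{-1,0,1\}^n$ we have $N_r(z)=(r!)^{1+1/r}A_r(g)^2$, where $g$
is obtained from $f$ by freezing the nonzero coordinates of $z$. Thus
$\sum_r\lambda_rN_r$ interpolates the weighted square functions of all
restrictions of $f$. Freezing a random half of the coordinates spreads one
level over a binomial range of levels, which must then be tracked. An
infinitesimal move inside $[-1,1]^n$ couples only adjacent levels.
\end{remark}

\begin{remark}[Origin of $5/2$]
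The second level costs $m^{3/2}$, as in \cite{STV}. The chain starts there
because $q_1-1=0$. The remaining factor $m$ comes from the convexity constants
in \eqref{eq:chain}, which act on squared norms and have product
$\prod_{r=2}^{m-1}(q_r-1)=\frac2{m(m-1)}$. The factor $\sqrt{1+\log m}$ pays
for the margin $\eta$ in \eqref{eq:ratio}. We do not claim that the exponent
$5/2$ is optimal.
\end{remark}

\end{document}
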